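# Exact Rank Tests in Factorial Designs: A Classification of the Testable Linear Hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank procedures for factorial designs test hypotheses about distribution functions or relative effects, which differ from the classical hypotheses about cell means. We determine which classical hypotheses can be tested exactly by any function of the ranks. A hierarchical model has a strictly unbiased rank test if and only if it is graphical. In a crossed layout with three or more factors, no line of the analysis of variance table has a nontrivial similar or unbiased rank test. The impossibility holds for all sample sizes, even for normal errors with known variance. For normal errors with unknown unequal variances, only equalities of cell means remain testable. For an unknown common error distribution we classify all linear hypotheses and extend the obstruction to asymptotic procedures based on smooth rank effects. Conversely, every testable hypothesis of this model has an exactly distribution-free, consistent rank test, which has the Wilcoxon efficiency when all effects are small.

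## 1 Introduction

The Kruskal–Wallis test is exact for every continuous error distribution and is unaffected by increasing transformations of the response. Procedures with these two properties have long been sought for the rest of the analysis of variance. The best-known attempt is the rank transform of Conover and Iman (1981), whose failure for interactions was established by Blair et al. (1987), Akritas (1990) and Thompson (1991).

The response was to change the hypotheses. Akritas and Arnold (1994) stated them in terms of the distribution functions $F_1,\dots,F_d$ of the cells. Brunner et al. (2017) used the relative effects

$$w_{ij}=\int F_i\,dF_j,\qquad p_j=\frac1d\sum_{i=1}^d w_{ij},$$

and derived asymptotic tests of $Cp=0$ which allow for heteroscedasticity.

These hypotheses differ from $C\mu=0$ even in the normal linear model. Take a $2\times2\times2$ design with unit variances and purely additive means $\mu_{ijk}=\sqrt2\,(i+j+k)$, where $i,j,k\in\{0,1\}$. The relative effects are shown in Table 1. Their three-factor contrast is $-0.131$, so a consistent test about $p$ will eventually report a three-factor interaction.

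**Table 1.** Relative effects in an additive normal model.

| $i+j+k$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $p_{ijk}$ | 0.131 | 0.355 | 0.645 | 0.869 |

Could a better use of the ranks avoid this? Sometimes it can. Patel and Hoel (1973) observed that additivity in a two-way layout makes certain pairwise effects $w_{ij}$ equal, whatever the common error distribution. Related procedures are due to Marden and Muyot (1995) and De Neve and Thas (2017). The negative results cited above concern particular statistics, as do the paradoxes of Brunner et al. (2018). To our knowledge, it has not been determined what the class of all rank tests can achieve.

We show that the device of Patel and Hoel is the only source of exact tests. An exact rank test can detect a departure from a hypothesis only if that departure violates an equation $\mu_j-\mu_i=\mu_l-\mu_k$ implied by the hypothesis. For an unknown error distribution this holds for every linear hypothesis. For the hypotheses of the analysis of variance it holds even if exactness is required only under standard normal errors. The latter result rests on the algebraic independence of suitable Gaussian rank probabilities.

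Aligned rank tests (Mehra and Sen, 1969) and the exact test of Lei and Bickel (2021) use the metric of the observations, so they are not rank tests in our sense. Similar tests based on the sufficient statistics of the Behrens–Fisher problem were studied by Linnik (1968). Algebraic relations among ranking probabilities in other models are treated by Sturmfels and Welker (2012) and Turvey (2026).

Section 2 introduces the models and Section 3 states the classification. Tests for the testable hypotheses are constructed in Section 4. Section 5 treats asymptotic procedures, Section 6 works out common layouts, and Section 7 discusses the scope of the results. The proofs are collected in the Appendix.

## 2 Notations and Statistical Model

Let

$$X_{ik}=\mu_i+\epsilon_{ik},\qquad i=1,\dots,d;\quad k=1,\dots,n_i,$$

with independent errors, and put $N=\sum n_i$. We consider three models.

- **(N)** The errors are standard normal.
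- **(D)** The errors have a common unknown distribution function $F$ with a density $f$.
- **(BF)** The errors satisfy $\epsilon_{ik}\sim N(0,\sigma_i^2)$ with arbitrary unknown $\sigma_i>0$.

A *rank test* is a function of the ranks of all $N$ observations with values in $[0,1]$, interpreted as the probability of rejection. A linear hypothesis is a space $L=\{\mu:C\mu=0\}$, where $C\ne0$ is a contrast matrix.

Fix $0<\alpha<1$. A test is *similar on* a set of mean vectors if its power equals $\alpha$ on that set for all error distributions of the model. It is *trivial* if it is similar on $\mathbb R^d$. Power is continuous in $\mu$, so an unbiased test of $L$ is similar on $L$.

A *tetrad* is an equation

$$\mu_j-\mu_i=\mu_l-\mu_k, \tag{2.1}$$

where the indices need not be distinct. Let $L^*$ be the solution space of all tetrads that hold throughout $L$. Let $L^=$ be the solution space of all equalities $\mu_i=\mu_j$ that hold throughout $L$. Then $L\subset L^*\subset L^=$.

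In a crossed design the cells are all level combinations of several factors, each having at least two levels. There are two standard kinds of hypothesis.

- For a nonempty family $\Delta$ of sets of factors, closed under taking subsets, the *hierarchical model* $L_\Delta$ consists of the sums of functions that each depend only on the factors in one member of $\Delta$.
- For a nonempty set $T$ of factors, the *term hypothesis* $L^T$ states that the main effect or interaction $T$, averaged over the other factors, vanishes. These are the lines of the analysis of variance table.

Let $\bar\Delta$ consist of all sets of factors whose subsets of size at most two belong to $\Delta$. As in Darroch et al. (1980), the model is called *graphical* if $\bar\Delta=\Delta$.

## 3 Classification Results

The sample sizes in this section are arbitrary.

**Theorem 3.1 (Normal Errors).** *Let $L$ be a hierarchical model or a term hypothesis. In model (N), every rank test that is similar on $L$ is similar on $L^*$. If a rank test only has level $\alpha$ on $L$, then almost every point of $L$ has a neighbourhood in $L^*$ on which its power is at most $\alpha$.*

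The spaces $L^*$ can be given explicitly.

**Theorem 3.2 (The Closures).**

*(a) For a hierarchical model, $L_\Delta^*=L_{\bar\Delta}$.*

*(b) Let $c$ be the number of level combinations of the factors outside $T$, with $c=1$ if there are none. If $(|T|,c)$ is $(1,1)$, $(1,2)$ or $(2,1)$, then $(L^T)^*=L^T$. In all other cases $(L^T)^*=\mathbb R^d$.*

**Corollary 3.3.** *In a crossed design with three or more factors, every similar or unbiased rank test of a single main effect or interaction is trivial, already in model (N).*

If the error distribution is unknown, no design structure is needed. Call $\mu\in L$ *generic* if it satisfies only those tetrads that hold throughout $L$. This excludes finitely many proper subspaces of $L$.

**Theorem 3.4 (Unknown Error Distribution).** *Let $L$ be any linear hypothesis in model (D).*

*(a) Every rank test that is similar on $L$ is similar on $L^*$.*

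*(b) Let $\mu\in L$ be generic, and let $\mathcal F$ be a total variation neighbourhood of any error distribution. There are $F\in\mathcal F$ and a neighbourhood $U$ of $\mu$ in $L^*$ with the following property. For every $\nu\in U$, the ranks have exactly the same distribution under $(F,\nu)$ as under $(G,\mu)$ for some $G\in\mathcal F$.*

Part (b) applies to conservative tests as well. The alternatives $(F,\nu)$ cannot be distinguished from the hypothesis even by arbitrarily many independent repetitions of the experiment, if the data are ranked within each repetition.

**Theorem 3.5 (Unequal Variances).** *Let $L$ be any linear hypothesis. In model (BF), every rank test that is similar on $L$ is similar on $L^=$.*

If a real function $\psi$ of the ranks has mean zero on $L$, then $\alpha+\varepsilon\psi$ is a similar test for small $\varepsilon$. The theorems therefore also apply to every effect measure with an unbiased rank estimator. If such an effect vanishes on $L$, it vanishes on the respective closure.

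## 4 Test Statistics

We now show that the closures cannot be enlarged. Suppose that $L^*\ne\mathbb R^d$, and write $L^*=\{\mu:C^*\mu=0\}$, where the rows of $C^*$ represent $r$ linearly independent tetrads. To the tetrad (2.1) attach the Patel–Hoel contrast $w_{ij}-w_{kl}$, with $w_{ii}=\frac12$. Collect these contrasts in $\vartheta\in[-1,1]^r$, and let $\widehat\vartheta$ be its unbiased Mann–Whitney estimator.

In model (D), $w_{ij}=H(\mu_j-\mu_i)$, where $H$ is the distribution function of the difference of two errors. Hence $\vartheta=0$ on $L^*$. If $f>0$, then $\vartheta\ne0$ outside $L^*$. In model (BF) the same holds for $L^=$, using the contrasts $w_{ij}-\frac12$ of its defining equalities.

Split every sample into two nonempty parts, giving independent estimators $\widehat\vartheta_1$ and $\widehat\vartheta_2$. With $c_0=\min(\alpha,1-\alpha)/r$, the test $\alpha+c_0\widehat\vartheta_1'\widehat\vartheta_2$ has power $\alpha+c_0|\vartheta|^2$. This proves the following converse.

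**Proposition 4.1 (Existence).** *Let all $n_i\ge2$. There is a rank test that is similar on $L^*$ in model (D) and has power greater than $\alpha$ everywhere outside $L^*$ whenever $f>0$. The same is true of $L^=$ in model (BF).*

Thus, in a replicated design, a hierarchical model has a strictly unbiased rank test under normal errors if and only if it is graphical. In that case the test can be chosen distribution-free.

Exactness can also be combined with the power of the asymptotic Wald test based on $\widehat\vartheta$.

**Theorem 4.2 (Properties of the Exact Tests).** *There are randomized rank tests $\varphi_N$ with the following properties, where limits are taken as $N\to\infty$ and $n_i/N\to\kappa_i>0$.*

*(a) For all sample sizes, $E\varphi_N=\alpha$ whenever $\vartheta=0$.*

*(b) For fixed distributions with $\vartheta\ne0$, $E\varphi_N\to1$.*

*(c) In model (D), let $f$ be positive with finite Fisher information, and let $\mu\in L^*$. The asymptotic covariance matrix $\Sigma$ of $\sqrt N\,\widehat\vartheta$ is nonsingular. Under $\mu+\delta/\sqrt N$,*

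$$E\varphi_N\to P\{\chi_r^2(\eta'\Sigma^{-1}\eta)>\chi^2_{r,1-\alpha}\},$$

*where $\eta$ has the entries $H'(\mu_j-\mu_i)(\delta_j-\delta_i-\delta_l+\delta_k)$. The limit exceeds $\alpha$ for every $\delta\notin L^*$.*

At a constant vector $\mu$ we have $\Sigma=C^*\operatorname{diag}(\kappa_i^{-1})C^{*\prime}/12$ and $\eta=(\int f^2)\,C^*\delta$. For errors with variance $\sigma^2$, the efficiency relative to the $F$-test of $L^*$ is then $12\sigma^2(\int f^2)^2$. This is at least $0.864$ (Hodges and Lehmann, 1956).

## 5 Extension to Asymptotic Procedures

One might give up exactness and try other scores, or a link function as in the probabilistic index models of Thas et al. (2012). The same obstruction appears.

Let $\mathcal D$ be the set of vectors $\mathbf F=(F_1,\dots,F_d)$ with positive, bounded, continuous densities, with the topology of uniform convergence of distribution functions. Call $\Psi:\mathcal D\to\mathbb R$ a *smooth rank effect* if, along every segment $\mathbf F^t=\mathbf F+t(\mathbf G-\mathbf F)$ in $\mathcal D$,

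$$\frac{d}{dt}\Psi(\mathbf F^t)=\sum_{i,j}\int\Omega_{ij}(y;\mathbf F^t)\,(G_i-F_i)(y)\,dF_j^t(y). \tag{5.1}$$

The kernels $\Omega_{ij}=-\Omega_{ji}$ must be jointly continuous, and bounded in $y$ locally uniformly in $\mathbf F$.

Integration by parts gives (5.1) for every functional $\int J(F_1,\dots,F_d)\,dF_k$ with $J\in C^1([0,1]^d)$. The class is also closed under continuously differentiable functions of finitely many members. It thus covers ranks, pseudo-ranks, pairwise and stratified rankings, smooth scores and smooth links. Write $\Psi(F,\mu)$ for the value at $F_i=F(\cdot-\mu_i)$.

**Theorem 5.1 (Smooth Rank Effects).** *Let $L$ be any linear hypothesis. Suppose that a smooth rank effect satisfies $\Psi(F,\mu)=0$ for all $\mu\in L$ and all $F$ with positive, bounded, continuous density. Then, for all such $F$ and $\mu$,*

$$\Psi(F,\mu+t\delta)=o(t)\quad\text{as }t\to0,\qquad\text{for every }\delta\in L^*.$$

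For a regular estimator $\widehat\Psi$, the statistic $\sqrt N\,\widehat\Psi$ therefore has the same limit distribution under $\mu+\delta/\sqrt N$ as under $\mu$. When $L^*=\mathbb R^d$, the resulting test has no Pitman power in any direction.

## 6 Specific Designs

Table 2 lists the conclusions for common replicated layouts. Hierarchical models are denoted by their maximal terms. "All" means that a similar rank test can have power above $\alpha$ against all alternatives, assuming $f>0$. "None" means that every similar rank test is trivial.

**Table 2.** Alternatives detectable by a similar rank test.

| Design | Hypothesis | (N) and (D) | (BF) |
|---|---|---|---|
| One-way | equal means | all | all |
| $a\times b$ | $\mu_{ij}$ does not depend on $i$ | all | all |
| $a\times b$ | no interaction | all | none |
| $a\times2$ | no main effect $A$ | all | none |
| $a\times b$, $b\ge3$ | no main effect $A$ | none | none |
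| Three-way | $[AC][BC]$ | all | none |
| Three-way | $[AB][AC][BC]$ | none | none |
| Three-way or higher | any single term vanishes | none | none |
| Four-way | $[AB][BC][CD][DA]$ | all | none |
| Four-way | $[AB][AC][BC][CD]$ | those outside $[ABC][CD]$ | none |

## 7 Discussion

The move from $C\mu=0$ to hypotheses about distribution functions and relative effects was prompted by the failure of particular statistics. The results above show when it is unavoidable for exact rank tests and for smooth rank effects. With a common error distribution, the graphical models can be retained, while higher-order interactions and most averaged main effects cannot. With unequal variances, exact rank tests survive only for equalities of cell means.

Theorem 3.1 does not hold for every fixed error distribution. For Gumbel errors, $w_{ij}/w_{ji}=e^{\mu_j-\mu_i}$, so every integer contrast becomes a polynomial identity in the $w_{ij}$. For normal errors we have treated the hypotheses of the analysis of variance, and we make no claim about arbitrary subspaces.

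The results also leave room for consistent rank procedures that are neither similar nor smooth. For $f>0$ we have $F_i\circ F_j^{-1}=F(F^{-1}(\cdot)+\mu_j-\mu_i)$, so composing such curves adds differences of means. These compositions lie outside the class (5.1). Finally, the tests of Theorem 4.2 establish what is attainable and have not been tuned for small samples.

## Appendix

### A.1 Gaussian rank probabilities

Fix $\mu$ and precisions $\tau_i=\sigma_i^{-2}$. A *letter* is a nonzero vector $a\in\mathbb N_0^d$. It stands for the precision-weighted mean of $a_i$ observations from each cell $i$. Put

$$m_a=\sum_ia_i\tau_i,\qquad \bar\mu_a=\frac1{m_a}\sum_ia_i\tau_i\mu_i,\qquad \ell_{ab}=\frac{\bar\mu_b-\bar\mu_a}{\sqrt{1/m_a+1/m_b}}.$$

Cells are identified with unit vectors, and a word consisting of such letters is called *plain*. The *content* of a word is the sum of its letters, and its *support* is the support of its content. For a word $w=a^1\cdots a^k$ let

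$$S_w(s)=S_w^\mu(s)=P(Y_1<\dots<Y_k),\qquad Y_j\sim N(s\bar\mu_{a^j},1/m_{a^j})\text{ independent}.$$

Thus $S_w=1$ for words of length at most one, and $S_w(0)$ does not depend on $\mu$.

Let $\mathcal A$ be the real span of all words. We give it the commutative shuffle product, under which the product of two words is the sum of all their interleavings. By independence, $P\mapsto S_P$ is an algebra homomorphism. The power of a rank test at $s\mu$, minus $\alpha$, equals $S_P(s)$ for a linear combination $P$ of plain words whose coefficients do not depend on $\mu$ or $\tau$.

For $q\ne0$ put $e_q(a,b)=1\{\ell_{ab}=q\}-1\{\ell_{ab}=-q\}$, and define the linear merging operator

$$M_q(a^1\cdots a^k)=\sum_{j<k}e_q(a^j,a^{j+1})\;a^1\cdots(a^j+a^{j+1})\cdots a^k .$$

It is a derivation of $\mathcal A$. Indeed, in a shuffle of two words, the terms that merge one letter from each word cancel in pairs, because $e_q$ is antisymmetric. Moreover,

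$$S_P'(s)=\sum_{q>0}q\,\phi(qs)\,S_{M_qP}(s), \tag{A.1}$$

where $\phi$ is the standard normal density.

To see (A.1), note that the gaps $Y_{j+1}-Y_j$ form a nonsingular normal vector whose mean is linear in $s$. Each gap contributes the slope of its mean, times its density at zero, times the conditional probability that the other gaps are positive. The first two factors give $\ell\phi(\ell s)$ with $\ell=\ell_{a^ja^{j+1}}$. Given $Y_j=Y_{j+1}$, the common value is their precision-weighted mean. This mean is independent of the gap and has the distribution attached to $a^j+a^{j+1}$.

**Lemma A.1.** *The ideal $\mathcal J=\{P:S_P\equiv0\}$ is mapped into itself by every $M_q$.*

*Proof.* Define iterated integrals, indexed by finite sequences of positive numbers, by $I_\emptyset=1$ and $I_{qu}(s)=\int_0^sq\phi(qt)I_u(t)\,dt$. Iterating (A.1) gives the finite sum

$$S_P=\sum_{u=q_1\cdots q_k}S_{M_{q_k}\cdots M_{q_1}P}(0)\,I_u .$$

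It suffices to show that the $I_u$ are linearly independent. Then $P\in\mathcal J$ means that all these coefficients vanish, and this property passes to $M_qP$. We use the standard argument for iterated integrals; see Deneufchâtel et al. (2011).

Restrict the numbers $q$ to a finite set, and let $K$ be the field generated over $\mathbb C$ by $s$ and the functions $\phi(qs)$. We claim that no nontrivial constant combination of the $\phi(qs)$ has a primitive in $K$.

The functions $e^{-\lambda s^2/2}$, $\lambda\in\mathbb R$, are linearly independent over $\mathbb C(s)$. By the geometric series, elements of $K$ therefore have formal expansions $\sum_\lambda r_\lambda(s)e^{-\lambda s^2/2}$ with rational $r_\lambda$, and these expansions respect differentiation. A primitive would yield a rational solution of $r'-q^2sr=c\ne0$. Such an $r$ can have no pole. For a nonzero polynomial $r$, the left side has positive degree. This proves the claim.

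Order the sequences by length and then lexicographically. Suppose that $\sum r_vI_v=0$ is a nontrivial relation over $K$. Choose one whose largest sequence $u$ is as small as possible, and normalize $r_u=1$. Clearly $u$ is nonempty. Differentiation gives a relation among smaller sequences, so all its coefficients vanish:

$$r_v'+\sum_qq\phi(qs)\,r_{qv}=0\qquad\text{for all }v.$$

Hence $r_v$ is constant whenever $v$ has the length of $u$. Now take for $v$ the sequence $u$ without its first entry. Then $-r_v$ is a primitive of the kind just excluded. ∎

**Lemma A.2.** *Let $\mathcal T$ be a family of sets of cells, closed under taking subsets. Let $\mathcal B$ be the subalgebra generated by the words with support in $\mathcal T$. Suppose that $\nu$ satisfies*

$$\ell_{ab}(\mu)=\ell_{a'b'}(\mu)\ \Longrightarrow\ \ell_{ab}(\nu)=\ell_{a'b'}(\nu)$$

*whenever the supports of $a+b$ and $a'+b'$ belong to $\mathcal T$. Then $S_P^\nu\equiv0$ for all $P\in\mathcal B\cap\mathcal J$.*

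*Proof.* The assignment $\ell_{ab}(\mu)\mapsto\ell_{ab}(\nu)$ is a well-defined odd map $q\mapsto\tilde q$. With the operators $M_q$ belonging to $\mu$, we obtain

$$(S_P^\nu)'(s)=\sum_{q>0}\tilde q\,\phi(\tilde qs)\,S_{M_qP}^\nu(s)$$

for the generators of $\mathcal B$, and then on all of $\mathcal B$ by the product rule. If $P\in\mathcal B\cap\mathcal J$, then $S_P^\nu(0)=S_P(0)=0$. By Lemma A.1, $M_qP$ lies in $\mathcal B\cap\mathcal J$, and it involves shorter words. Induction on the maximal word length completes the proof. ∎

### A.2 The homoscedastic normal model

Let $\Pi$ be a nonempty family of partitions of the cells, and let $L_\Pi$ be spanned by the indicator vectors of their classes. Call a set of cells *thin* if it meets at most two classes of each partition. A vector or word is thin if its support is thin.

Let $L_\Pi^\circ$ be the space of all $\nu$ such that $x'\nu=y'\nu$ whenever $x,y$ are thin contrast vectors with $x-y\perp L_\Pi$. Every set of two cells is thin, so

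$$L_\Pi\subset L_\Pi^\circ\subset L_\Pi^*. \tag{A.2}$$

**Proposition A.3.** *In model (N), a rank test that is similar on $L_\Pi$ is similar on $L_\Pi^\circ$.*

We need three standard facts (Reutenauer, 1993). For a plain word $k=k_1\cdots k_n$, let $[k]=[\cdots[[k_1,k_2],k_3],\dots,k_n]$, where commutators are taken with respect to concatenation. Let $\mathrm{Lie}_\gamma$ be the span of these brackets over the words of content $\gamma$.

- **(F1)** If a cell occurs in $\gamma$, the brackets beginning with that cell span $\mathrm{Lie}_\gamma$.
- **(F2)** The coefficients of the Lyndon words of content $\gamma$ form a system of linear coordinates on $\mathrm{Lie}_\gamma$. A Lyndon word is one that is lexicographically smaller than all its proper rotations.
- **(F3)** Every plain word of content $\gamma$ is a linear combination of Lyndon words of content $\gamma$ and of shuffle products of shorter plain words.

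*Proof of Proposition A.3.* Let $v_i$ be the 0–1 vector recording the class of cell $i$ in each partition. Cells with the same $v_i$ have equal means throughout $L_\Pi^\circ$. We may pool them, and so assume that the $v_i$ are distinct.

Put $\tau_i=1$ and $\mu_i=\theta'v_i$, where the entries of $\theta$ are linearly independent over the real algebraic numbers. Then $\mu\in L_\Pi$, and $\theta'\lambda=0$ implies $\lambda=0$ for every vector $\lambda$ with real algebraic entries.

*Step 1: a spanning set.* Call a plain word $k_1\cdots k_n$ *good* if there is $m\le n$ such that $\{k_1,\dots,k_m\}$ is not thin and some class contains $k_1$ but none of $k_2,\dots,k_m$. We show by induction on the length that brackets of good words span $\mathrm{Lie}_\gamma$ whenever $\gamma$ is not thin.

Suppose first that removing one occurrence of some cell $i$ makes $\gamma$ thin. In a partition of which $\gamma$ meets three classes, this occurrence is alone in its class. Hence every word of content $\gamma$ that begins with $i$ is good, and (F1) applies.

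Otherwise every $\gamma-i$ is not thin. We have $\mathrm{Lie}_\gamma=\sum_i[\mathrm{Lie}_{\gamma-i},i]$, and a good word stays good when a letter is appended. So the induction hypothesis applies.

*Step 2: a derivation for each good word.* Let $k$ be good. For $1\le j<n$ put

$$\bar v_j=\frac{v_{k_1}+\dots+v_{k_j}}j,\qquad \lambda_j=\sqrt{\frac j{j+1}}\,(v_{k_{j+1}}-\bar v_j),\qquad q_j=\theta'\lambda_j .$$

Thus $q_j=\ell_{ab}$ for the letters $a=k_1+\dots+k_j$ and $b=k_{j+1}$.

For $j<m$, the class that isolates $k_1$ gives the entry $1/j$ in $\bar v_j$ and the entry $-1/\sqrt{j(j+1)}$ in $\lambda_j$. For $j\ge m$, there is a partition in which $\bar v_j$ has at least three entries in $(0,1)$, one of them at most $1/3$. In that partition $\lambda_j$ has at least three nonzero entries. By contrast, a vector $(v_l-v_i)/\sqrt2$ has entries $0$ or $\pm1/\sqrt2$, and at most two nonzero entries per partition. Consequently:

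1. all $q_j$ are nonzero;
2. for $j\ge2$, the operator $M_{q_j}$ never merges two plain letters;
3. for $j\ge3$, the vector $2\bar v_j$ is not integral.

Define $D_1=M_{q_1}$ and $D_j=M_{q_j}D_{j-1}-D_{j-1}M_{q_j}$, and put $D^k=D_{n-1}$. These operators are derivations, and they preserve $\mathcal J$ by Lemma A.1.

By property 2, on plain words $D_j=M_{q_j}D_{j-1}$, and each merger after the first attaches a neighbour to the single compound letter. Therefore $D^k$ maps a plain word to the following sum over its contiguous subwords of length $n$. The subword is replaced by the single letter given by its content, and the result is weighted by the coefficient of the subword in

$$\Lambda_k=\frac12\sum_{h=h_1\cdots h_n}\varepsilon_1\cdots\varepsilon_{n-1}\,[h],\qquad \varepsilon_j=e_{q_j}(h_1+\dots+h_j,\;h_{j+1}).$$

Here $h$ runs over plain words. Call $h$ a *translate* of $k$ if $v_{h_j}-v_{k_j}$ does not depend on $j$. We claim that

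$$\Lambda_k=\sum_{h\text{ a translate of }k}[h]. \tag{A.3}$$

Interchanging $h_1$ and $h_2$ changes the signs of both $\varepsilon_1$ and $[h]$. We may thus drop the factor $\frac12$ and keep only the nonzero terms with $\varepsilon_1=\varepsilon_2=:\varepsilon$. For such a term put $t=v_{h_1}-\varepsilon v_{k_1}$.

Suppose that $v_{h_i}=t+\varepsilon v_{k_i}$ for $i\le j$. By the choice of $\theta$,

$$v_{h_{j+1}}=t+\varepsilon\bar v_j+\varepsilon_j(v_{k_{j+1}}-\bar v_j).$$

If $\varepsilon_j=-\varepsilon$, then $j\ge3$ and $2\bar v_j$ is integral, contrary to property 3. By induction, all signs equal $\varepsilon$ and $v_{h_j}=t+\varepsilon v_{k_j}$ for all $j$.

If $\varepsilon=-1$, then $t=v_{h_j}+v_{k_j}$ for every $j$. This vector has at most two nonzero entries per partition, so $k$ would be thin. Hence $\varepsilon=1$ and $h$ is a translate. Conversely, every translate has all signs equal to $1$. This proves (A.3).

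A translate of $k$ is not thin, so $D^k$ annihilates every thin plain word. A translate with the same content as $k$ has $t=0$, and therefore equals $k$.

*Step 3: algebraic independence.* Translation defines an equivalence relation on the non-thin contents of plain words of length at most $N$. Choose one content from each class. Let $y_1,\dots,y_g$ be the Lyndon words of the chosen contents, ordered by length. Let $\mathcal B_0$ be the algebra generated by the thin plain words.

On $L_\Pi^\circ\subset L_\Pi^*$, the means attached to two translates differ by a common constant, so the two words have equal probabilities. By (F3) and induction on the length, there is a polynomial $P(z_1,\dots,z_g)$ with coefficients in $\mathcal B_0$ such that the power of the test at each $\nu\in L_\Pi^\circ$ equals $\alpha+S^\nu_{P(y)}(1)$. Similarity on $L_\Pi$ gives $P(y)\in\mathcal J$.

By Steps 1 and 2 and (F2), for each $i$ there is a linear combination $E_i$ of the derivations $D^k$ such that

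$$S_{E_iy_j}\equiv1\{i=j\}\qquad\text{whenever }y_j\text{ is not longer than }y_i .$$

The matrix $(S_{E_iy_j}(s))_{i,j}$ is thus triangular with unit diagonal. Each $E_i$ annihilates $\mathcal B_0$ and preserves $\mathcal J$. Hence

$$0=S_{E_i(P(y))}=\sum_jS_{E_iy_j}\,S_{(\partial_jP)(y)}\qquad\text{for all }i,$$

and so $(\partial_jP)(y)\in\mathcal J$ for every $j$. Repeating the argument gives the same conclusion for the derivatives of all orders. By Taylor's formula, applied at each $s$, all coefficients of $P$ belong to $\mathcal J$.

Finally, if $a+b$ is thin, then $\ell_{ab}(\nu)=x'\nu$ for a thin contrast vector $x$ with algebraic entries. If two such linear forms agree at $\mu$, their difference is orthogonal to $L_\Pi$, by the choice of $\theta$. They therefore agree on $L_\Pi^\circ$. By Lemma A.2, every coefficient of $P$ has $S^\nu\equiv0$ for every $\nu\in L_\Pi^\circ$. So the power there is $\alpha$. ∎

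**Proof of Theorems 3.1 and 3.2.**

*Hierarchical models.* Let $\Pi$ consist of the partitions by the level combinations of the members of $\Delta$ of size at most two. Then $L_\Pi\subset L_\Delta$.

Let $U\in\bar\Delta$, and let $x$ be a thin contrast vector. Any three distinct level combinations of $U$ are already distinguished by at most two of its factors. Hence the support of $x$ shows at most two combinations. The $U$-margin of $x$ is therefore either zero, or has a mass $\rho>0$ at one combination $\xi$ and the mass $-\rho$ at another combination $\zeta$.

In the second case some one-factor margin, say that of $u\in U$, is nonzero. It determines $\rho$, $\xi_u$ and $\zeta_u$. The two-factor margins involving $u$ then determine $\xi$ and $\zeta$. Thus the margins in $\Pi$ determine the $U$-margin of a thin contrast vector. It follows that $L_{\bar\Delta}\subset L_\Pi^\circ$.

For the reverse inclusion we use the expansion familiar from the Hammersley–Clifford theorem. Let $R_u$ set factor $u$ to a reference level, and put $\nabla_u=I-R_u$. Then

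$$\mu=\sum_U\prod_{u\in U}\nabla_u\prod_{u\notin U}R_u\,\mu ,$$

and the term indexed by $U$ depends only on the factors in $U$. If $U\notin\bar\Delta$, it contains a set $\{u\}$ or $\{u,u'\}$ outside $\Delta$. The corresponding equations $\nabla_u\mu=0$ or $\nabla_u\nabla_{u'}\mu=0$ are tetrads valid on $L_\Delta$, so the term vanishes for $\mu\in L_\Delta^*$. With (A.2) we obtain

$$L_\Delta^*\subset L_{\bar\Delta}\subset L_\Pi^\circ\subset L_\Pi^*\subset L_\Delta^*.$$

All these spaces coincide, and Proposition A.3 gives the assertion about similar tests.

*Term hypotheses.* In the three exceptional cases $L^T$ is itself defined by tetrads, and there is nothing to prove. If $|T|\ge3$, then $L^T$ contains the model with all two-factor interactions, whose closure is $\mathbb R^d$ by the first part.

In the remaining cases write a cell as $(t,j)$, where $t$ is a level combination of $T$ and $1\le j\le c$. Let $(\pi_t)$ range over all families of permutations of $\{1,\dots,c\}$.

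- If $|T|=1$ and $c\ge3$, let $\Pi$ consist of the partitions by the value of $\pi_t(j)$.
- If $|T|=2$ and $c\ge2$, let $\Pi$ consist of the partitions by the value of $(t_u,\pi_t(j))$, for $u\in T$.

Averaging a class indicator over $j$ gives a constant in the first case and a function of $t_u$ in the second. Hence $L_\Pi\subset L^T$.

Any three distinct cells lie in three distinct classes of some partition. This is clear in the first case, and also in the second if the cells share $t$. Otherwise choose $u$ so that $t_u$ is not constant on the three cells. At most two of them then share $t_u$, and the permutations can be chosen to separate these two. So thin sets have at most two cells.

Let $x,y$ be thin contrast vectors with $x-y\perp L_\Pi$. The positive and negative parts of $x-y$ each occupy at most two cells, and they have the same margins in $\Pi$. Hence $x-y$ is thin and occupies at most two cells. Since some partition separates any two cells, $x-y=0$. Thus $L_\Pi^\circ=\mathbb R^d$, and (A.2) and Proposition A.3 apply.

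*Tests of level $\alpha$.* The power function is real analytic. Either it equals $\alpha$ throughout $L$, and hence throughout $L^*$, or it is less than $\alpha$ at almost every point of $L$. In the second case continuity gives the required neighbourhoods. ∎

### A.3 Proof of Theorem 3.4

(a) Fix a generic $\mu\in L$ and any $\nu\in L^*$. We show that, for any sample sizes and any real function $\psi$ of the ranks,

$$E_{F,\mu}\psi=0\text{ for all }F\quad\Longrightarrow\quad E_{F,\nu}\psi=0\text{ for all }F. \tag{A.4}$$

Consider products $g_2\cdots g_N$ on $\mathbb R^N$ in which each $g_l$ is either $1$ or $1\{x_l>x_k+c\}$, with $k<l$ and $c\in\mathbb R$. Distinct products are linearly independent modulo null sets. Indeed, for almost all $x_1,\dots,x_{N-1}$, the finitely many thresholds $x_k+c$ in a given relation are distinct. The corresponding step functions of $x_N$ and the constant are then linearly independent, and we may use induction on $N$.

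In particular, the $N!$ products in which all $c$ are zero form a basis for the functions of the ordering of $x$. This is the Heaviside basis of Varchenko and Gelfand (1987).

Regard $\psi$ as a function of the $N$ errors, and let $\bar\psi(x;\mu)$ be its average over all permutations of the errors. Then $E_{F,\mu}\psi=\int\bar\psi(x;\mu)\,dF^N(x)$. Expanding each term of the average in the Heaviside basis writes $\bar\psi$ as a linear combination of the products above. The coefficients do not depend on $\mu$, and each shift $c$ is a specified difference $\mu_i-\mu_j$.

Assume the left side of (A.4). As in Halmos (1946), take for $F$ a mixture of $N$ uniform distributions on intervals, and consider the coefficient of the product of the mixing weights. This shows that $\bar\psi(\cdot;\mu)$ integrates to zero over every box, so it vanishes almost everywhere.

By linear independence, the coefficients sum to zero within each group of products that coincide at $\mu$. Such a coincidence is a system of tetrads. These tetrads hold on $L$, because $\mu$ is generic, and hence at $\nu$. Thus $\bar\psi(\cdot;\nu)=0$ almost everywhere, which proves (A.4).

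(b) Let $F_0$ be the centre of $\mathcal F$. For a finite list of error distributions $G_j$, put $F_z=F_0+\sum_jz_j(G_j-F_0)$. The distribution of the ranks under $(F_z,\mu)$ is a polynomial map $R(z)$. The real Zariski closure $V$ of its image is irreducible. Choose the list so that $\dim V$ is maximal. Adding another distribution to the list cannot enlarge $V$, so $V$ contains the rank distribution under every $(G,\mu)$.

Every polynomial in the rank probabilities is the expectation of a rank function of finitely many independent copies of the experiment. By (A.4), $V$ therefore also contains the rank distribution under every $(G,\nu)$ with $\nu\in L^*$.

For $z$ outside a proper algebraic subset, $R(z)$ is a nonsingular point of $V$ and the derivative of $R$ has rank $\dim V$. At such a point, $R$ maps every neighbourhood of $z$ onto a neighbourhood of $R(z)$ in $V$. Choose such a $z$ with sufficiently small positive entries, and put $F=F_z$. The assertion follows because the rank distribution under $(F,\nu)$ is continuous in $\nu$. ∎

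### A.4 Proof of Theorem 3.5

Fix a generic $\mu\in L$ and any $\nu\in L^=$. Call a letter *pure* if $\mu$ is constant on its support. If $a$ and $b$ are proportional, or if $a+b$ is pure, then $\ell_{ab}$ vanishes at both $\mu$ and $\nu$. We show that in all other cases $\ell_{ab}(\mu)^2$ is a nonzero rational function of $\tau$ which determines $\{a,b\}$.

Put

$$Q_a=\sum_ia_i\tau_i\mu_i^2-\frac1{m_a}\Big(\sum_ia_i\tau_i\mu_i\Big)^2 .$$

Then $\ell_{ab}^2=Q_{a+b}-Q_a-Q_b$ and $Q_{ca}=cQ_a$. If $a$ is pure, then $Q_a=0$. Otherwise $Q_a$ has a pole along the complex hyperplane $m_a=0$. Hence the functions $Q_a$ of pairwise non-proportional, non-pure letters are linearly independent.

In the cases under consideration, $a$, $b$ and $a+b$ are pairwise non-proportional and $a+b$ is not pure. The single positive term of $\ell_{ab}^2$ determines $a+b$. A nonzero negative term, if there is one, determines $a$ or $b$, and hence both. If there is none, $a$ and $b$ are the restrictions of $a+b$ to two level sets of $\mu$. This proves the claim.

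There are countably many letters. So, for almost every $\tau$, an equality $\ell_{ab}(\mu)=\ell_{a'b'}(\mu)$ holds only if $(a,b)=(a',b')$ or both pairs are of the vanishing type. Lemma A.2 then applies with $\mathcal B=\mathcal A$.

For $s>0$, the parameters $(s\mu,\tau)$ and $(\mu,s^2\tau)$ give the same rank distribution. By similarity and analyticity in $s$, the element of $\mathcal A$ representing the power minus $\alpha$ lies in $\mathcal J$. Hence the power at $(\nu,\tau)$ equals $\alpha$ for almost every $\tau$, and by continuity for every $\tau$. ∎

### A.5 Proof of Theorem 4.2

The construction combines independent blocks with the hedging strategy behind the game-theoretic central limit theorem (Shafer and Vovk, 2019).

*Construction.* Put $B=\lfloor N^{3/4}\rfloor$, $B_0=\lfloor N^{1/2}\rfloor$ and $\varepsilon=1/\log N$. Form $B_0+B$ disjoint blocks, each containing $\lfloor n_i/(B_0+B)\rfloor$ observations from cell $i$. If one of these numbers is zero, put $\varphi_N=\alpha$. Otherwise each block gives an unbiased estimator $W\in[-1,1]^r$ of $\vartheta$. Let $\bar W$ and $\widehat\Gamma$ be the averages of $W$ and $WW'$ over $B_0$ pilot blocks, and let $W_1,\dots,W_B$ come from the other blocks.

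Suppose first that $|\bar W|_\infty>N^{-1/8}$. Select a coordinate $t$ attaining this norm. For each $b$, toss a coin with success probability $(1+\operatorname{sign}(\bar W_t)W_{bt})/2$. Apply the randomized upper-tailed binomial test of size $\alpha$ for success probability $\frac12$.

Otherwise put $\varphi_N=\alpha$ if $\widehat\Gamma$ is singular. If it is nonsingular, define

$$\xi_b=(B\widehat\Gamma)^{-1/2}W_b,\qquad Z_b=\xi_1+\dots+\xi_b,\qquad u(t,x)=P\{|x+\sqrt{1-t}\,\zeta|^2>\chi^2_{r,1-\alpha}\},$$

where $\zeta$ is standard normal in $\mathbb R^r$. Starting from $K_0=\alpha$, let

$$K_b=K_{b-1}+(1-\varepsilon)\,\nabla u\big((b-1)/B,\,Z_{b-1}\big)'\xi_b,\qquad b\le b^*=\lfloor(1-\varepsilon)B\rfloor .$$

Skip a step if some value of $W_b$ in $[-1,1]^r$ would take $K_b$ outside $[0,1]$. Put $\varphi_N=K_{b^*}$.

(a) Let $\vartheta=0$ and condition on the pilot blocks. In the first branch the coins are independent and fair. In the second, the decision to skip depends only on the past, so $K_b$ is a martingale. In every case the conditional rejection probability is $\alpha$.

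(b) With probability tending to one, the first branch is used and the selected coordinate of $\vartheta$ is nonzero with the selected sign. The binomial test is then consistent.

(c) The covariance of the Hájek projection of $\sqrt N\,\widehat\vartheta$ with the score for $\delta$ tends to $\eta$. Since $H'>0$ and $C^*$ has full row rank, $\eta$ ranges over $\mathbb R^r$ as $\delta$ varies. A vector $x$ with $x'\Sigma x=0$ is orthogonal to all such $\eta$, and so is zero.

Now work under $\mu$. The blocks have size of order $N^{1/4}$, and $\Gamma=\operatorname{Cov}(W_b)$ satisfies $N^{1/4}\Gamma\to\Sigma$. Hoeffding's (1963) representation of a U-statistic as an average of means of independent terms gives $E|W_b|^4=O(N^{-1/2})$. Hence

$$\bar W=O_P(N^{-3/8}),\qquad \Gamma^{-1/2}\widehat\Gamma\,\Gamma^{-1/2}=I+O_P(N^{-1/4}).$$

In particular, the recursion is used with probability tending to one.

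The function $u$ solves $u_t+\frac12\operatorname{tr}\nabla^2u=0$, and $u(0,0)=\alpha$. For $t\le1-\varepsilon$, its derivatives of order $j$ in $t$ and $k$ in $x$ are $O(\varepsilon^{-j-k/2})$. By Taylor's formula, the $b$th increment of $u(b/B,Z_b)$ equals

$$\nabla u'\xi_b+\tfrac12\operatorname{tr}\{\nabla^2u\,(\xi_b\xi_b'-I/B)\}+O\big(\varepsilon^{-2}(|\xi_b|^3+|\xi_b|/B+B^{-2})\big).$$

Given the past, the second term has mean $O_P(\varepsilon^{-1}N^{-1/4}/B)$ and variance $O_P(\varepsilon^{-2}B^{-2})$, uniformly in $b$. The remainders sum to $O_P(\varepsilon^{-2}B^{-1/2})$. By Doob's inequality, the recursion without skipping satisfies

$$K_b=\varepsilon\alpha+(1-\varepsilon)\,u(b/B,Z_b)+o_P(\varepsilon)\qquad\text{uniformly in }b\le b^*.$$

The main term stays at distance at least $\varepsilon\min(\alpha,1-\alpha)$ from $0$ and $1$. The largest possible step is $O_P(\varepsilon^{-1/2}N^{-1/4})=o_P(\varepsilon)$. So, with probability tending to one, no step is skipped.

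The Hájek remainders of the blocks are independent and centred, with variances $O(N^{-1/2})$. The blocks $1,\dots,b^*$ contain all but a vanishing fraction of each sample. Therefore $Z_{b^*}=\sqrt N\,\Sigma^{-1/2}\widehat\vartheta+o_P(1)$. Since $b^*/B\to1$,

$$\varphi_N-1\{N\widehat\vartheta'\Sigma^{-1}\widehat\vartheta>\chi^2_{r,1-\alpha}\}\to0\quad\text{in probability}.$$

By contiguity this also holds under $\mu+\delta/\sqrt N$. There $\sqrt N\,\widehat\vartheta$ converges in distribution to $N(\eta,\Sigma)$, by Le Cam's third lemma. ∎

### A.6 Proof of Theorem 5.1

First let $\mu\in L$ be generic. Perturb $F$ by a small multiple of a compactly supported $C^1$ function. Since $\Psi$ remains zero, (5.1) and continuity give

$$\sum_{i,j}\Omega_{ij}(x+\mu_i;\mathbf F)\,f(x+\mu_i-\mu_j)=0 \tag{A.5}$$

for every $x$ and every admissible $F$.

Fix $x$ and $c$. Apply (A.5) to the density $(1-\varepsilon)f+\varepsilon g_\varepsilon$, where $g_\varepsilon$ is the symmetric triangular density of height $1/\varepsilon$ centred at $x+c$. As $\varepsilon\to0$, the distribution function tends uniformly to $F$. The density tends to $f+1$ at $x+c$ and to $f$ at every other point. Subtracting (A.5) from the limit yields

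$$\sum_{i,j:\ \mu_i-\mu_j=c}\Omega_{ij}(x+\mu_i;\mathbf F)=0. \tag{A.6}$$

By (5.1), dominated convergence and antisymmetry,

$$\frac d{dt}\Psi(F,\mu+t\delta)\Big|_{t=0}=-\frac12\sum_{i,j}(\delta_i-\delta_j)\int\Omega_{ij}(x+\mu_i;\mathbf F)\,f(x)\,f(x+\mu_i-\mu_j)\,dx .$$

For $\delta\in L^*$, the difference $\delta_i-\delta_j$ is constant on each group of pairs in (A.6). Hence the derivative vanishes. The displayed expression is continuous in $\mu$, and the generic points are dense in $L$. So it vanishes throughout $L$. ∎
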